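# Composite Quarks and the Geometric Origin of CP Violation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a supersymmetric **composite model** in which generations arise by adding neutral **y-subquarks**, and in which the CP-violating phase is calculated. All couplings are real. The field $y$ condenses with three complex eigenvalues, one for each generation. We show that the **unitarity triangle is similar to the triangle formed by these eigenvalues**, up to a known mass correction of 0.3%. The incalculable normalizations of the bound states cancel from this relation. A $Z_n$ self-interaction of $y$ places the eigenvalues on a regular polygon, so that all three angles of their triangle are multiples of $\pi/n$. One vacuum with $n=8$ gives $(\alpha,\beta,\gamma)=(90.1^\circ,22.4^\circ,67.5^\circ)$, in agreement with experiment. In the supersymmetric limit the **strong CP phase vanishes**, nonperturbatively in the confining force. The superpotential is radiatively stable but not generic, and $n$ and the vacuum are selected by the data.

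## 1 Introduction

Two angles of the unitarity triangle are now measured to be $\beta=(22.6\pm0.5)^\circ$ and $\gamma=(66.4^{+2.7}_{-2.8})^\circ$ [1]. The Standard Model (SM) accommodates them, but it explains neither their values, nor the number of generations, nor the bound $|\bar\theta|\lesssim10^{-10}$ on the strong CP phase. If quarks are composite, these facts may have a common origin.

Matsushima [2] proposed that generations differ by neutral constituents $y$, and that flavor mixing and CP violation come from their creation and annihilation in the vacuum. In that model the number of generations is not determined and two phases are fitted. The resulting $|V_{td}|=1.92\times10^{-3}$ and $B_s$ phase of $43^\circ$ are now excluded.

The same picture of generations has a controlled realization in supersymmetric gauge theory [3–7], developed for flavor by Kaplan, Lepeintre and Schmaltz [7]. The kinetic terms of the bound states cannot be calculated there, so mixing is obtained only up to factors of order one. In the recent $SU(15)$ preon model, too, the CKM matrix is fitted with complex couplings and unknown nonperturbative coefficients [8].

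The sharpest recent statements about the triangle come from Yukawa textures. Harrison and Scott [9] and Arkani-Hamed, Figueiredo, Hall and Manzari [10] obtain angles near $(\pi/2,\pi/8,3\pi/8)$ by imposing both the phase and the modulus of a ratio of matrix elements. Ref. [10] sketches how sums of $Z_8$ vacuum values might supply this ratio and defers the construction of a model. We are not aware of such a model in the literature.

Here we give one. Its principle is that the constituent which makes the generations also breaks CP. Hypercolor gauge invariance then ties together the couplings of the three generations, and the shape of the triangle becomes a holomorphic quantity which confinement cannot alter. Two limitations are removed at once: the dependence of composite models on unknown matrix elements, and the imposed modulus of the textures. Unlike Ref. [2], we keep $W$, $Z$, the leptons and the right-handed down quarks elementary.

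Section 2 collects the facts we need about the gauge theory. Section 3 defines the model and finds its vacua. Section 4 derives the quark mass matrices. Section 5 obtains the unitarity triangle and compares it with experiment. Section 6 treats the strong CP phase, and Section 7 concludes.

## 2 Gauge theory underlying the composite scenario

Consider an $N=1$ supersymmetric theory with the rank-three hypercolor group $Sp(6)$. It contains six fundamentals $P^i$ and an antisymmetric tensor $y$, including its singlet part. We lower one index of $y$ with the symplectic form $J$ and write $(A\,f(y)B)=A^TJf(y)B$.

The eigenvalues of $y$ come in three equal pairs $x_a$. We define ${\rm tr}=\frac12{\rm Tr}$ and

$$p(x)=\prod_a(x-x_a)=x^3-e_1x^2+e_2x-e_3 . \tag{2.1}$$

Since $p(y)=0$, adding a third $y$ to a bound state gives nothing new. The independent mesons are

$$M_k^{ij}=(P^i y^kP^j)=-M_k^{ji},\qquad k=0,1,2. \tag{2.2}$$

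This is the origin of three generations [5,7]. We use two published results.

**(A)** Without a tree superpotential the theory confines. Everywhere on its moduli space, including the origin, it is described by the unconstrained fields $e_k$ and $M_k$ with a polynomial superpotential $W_{\rm dyn}$ [4,5].

**(B)** An $SU(2)$ theory with six doublets and scale $\Lambda_a$ confines into antisymmetric mesons $\phi_a^{ij}$, with superpotential ${\rm Pf}\,\phi_a/\Lambda_a^3$ [11]. We absorb real constants into the scales.

We need $W_{\rm dyn}$ in terms of eigenvalues. For distinct $x_a$, hypercolor is broken to $SU(2)^3$. Each factor has six doublets, and the vector multiplets connecting factors $a$ and $b$ have mass proportional to $x_a-x_b$. The one-loop coefficient of each factor drops by two at each of its two thresholds, from 7 to 3. Hence $\Lambda_a^3=\Lambda^7/p'(x_a)^2$, and

$$(P\,f(y)P)=\sum_af(x_a)\,\phi_a,\qquad W_{\rm dyn}=\frac1{\Lambda^7}\sum_ap'(x_a)^2\,{\rm Pf}\,\phi_a . \tag{2.3}$$

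This form is exact. The anomaly-free assignment $R(y)=0$, $R(P)=1/3$ makes $W_{\rm dyn}$ cubic in the mesons. Preon number, under which $\Lambda^7$ has charge 6, then fixes the power of $\Lambda$.

We shall repeatedly use the Lagrange interpolation identity

$$\sum_a\frac{f(x_a)}{p'(x_a)}=\text{coefficient of }x^2\text{ in }f,\qquad \deg f\le2 . \tag{2.4}$$

As a check, set $e_1=0$. Then $p'(x_a)\phi_a=M_2+x_aM_1+(x_a^2+e_2)M_0$. Reducing the cube of this expression modulo $p$ and applying (2.4) gives

$$\Lambda^7W_{\rm dyn}=e_2^2M_0^3+3e_3M_0^2M_1+3e_2M_0^2M_2+3M_0M_2^2+3M_1^2M_2, \tag{2.5}$$

where products are contracted as in the Pfaffian. With $e_2=-2T_2$ and $e_3=2T_3$, this is Eq. (4.13) of Ref. [7], up to an overall factor of 12.

## 3 Composite model

### 3.1 Fields and interactions

We embed the SM group in the six preons as in Refs. [6,7]:

$$P=\{\,C:(3,1)_{-1/3},\quad F:(1,2)_{1/2},\quad N_0:(1,1)_0\,\}. \tag{3.1}$$

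Each generation of mesons then contains the following states.

| Meson | Preons | SM charges | Role |
|---|---|---|---|
| $Q$ | $CF$ | $(3,2)_{1/6}$ | quark doublet |
| $U$ | $CC$ | $(\bar3,1)_{-2/3}$ | up antiquark |
| $H$ | $FN_0$ | $(1,2)_{1/2}$ | Higgs doublet |
| $G$ | $CN_0$ | $(3,1)_{-1/3}$ | heavy |
| $E$ | $FF$ | $(1,1)_1$ | heavy |

We add four SM-neutral hypercolor fundamentals $N_{1,2}$, $\bar N_{1,2}$. With $k=0,1,2$ and $a=u,c,t$, the hypercolor singlets are:

- down antiquarks $D_k$ and further fields $\bar G_k$, both $(\bar3,1)_{1/3}$;
- doublets $\bar H_k:(1,2)_{-1/2}$, where $H_d\equiv\bar H_2$, and fields $\bar E_a:(1,1)_{-1}$;
- three ordinary lepton generations, with their usual Yukawa couplings;
- gauge singlets $s_a$ and $X_{1,2,3}$.

Gauge anomalies cancel. In $SU(5)$ language the preons supply six $\mathbf5$'s and the other fields six $\bar{\mathbf5}$'s, and the remainder is vector-like. The number of hypercolor fundamentals is even and their hypercharges sum to zero.

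Our first two assumptions are:

> *(1) The Lagrangian is supersymmetric and CP invariant, so all couplings and $\Lambda^7$ are real.*
>
> *(2) Apart from the lepton couplings, the superpotential is $W_y+W_d+W_N+W_m$.*

The four terms are

$$W_y=\kappa\,{\rm tr}\Big(\frac{y^{n+1}}{n+1}-\mu^ny\Big)+\sum_{j=1}^3X_j\Big({\rm tr}\,y^j-\sum_as_a^j\Big), \tag{3.2}$$

$$W_d=\sum_kc_k\,D_kH_d\,(Cf_k(y)F),\qquad f_0=1,\quad f_1=y-s_t,\quad f_2=(y-s_t)(y-s_c), \tag{3.3}$$

$$W_N=\big(\bar N_1[\mu_1N_1-(y-s_u)N_0]\big)+\big(\bar N_2[\mu_2N_2-(y-s_c)N_1]\big), \tag{3.4}$$

$$W_m=\sum_k\big[g_k\bar G_k(CN_k)+h_k\bar H_k(FN_k)\big]+\sum_al_a\bar E_a\Big(F\prod_{b\ne a}(y-s_b)\,F\Big). \tag{3.5}$$

Thus $D_k$ couples to the doublet containing $k$ shifted $y$-subquarks. Only the self-interaction $\kappa$ violates $y$-number, or the common shift of $y$ and the $s_a$. It preserves a $Z_n$ R-symmetry under which $y\to e^{2\pi i/n}y$. Baryon number is conserved, with $B(C,F,N_k)=(-\frac16,\frac12,-\frac12)$.

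This superpotential is not the most general one allowed by its symmetries. For example, $\kappa$ and $c_k$ multiply single hypercolor contractions only. The form is preserved by the nonrenormalization theorem [12].

The third assumption concerns the kinetic terms and the scales:

> *(3) The Kähler potential conserves baryon number and is invariant under separate phase rotations of the SM-charged hypercolor singlets. Otherwise it is arbitrary, with higher-dimension terms suppressed by $\mu$ or more. Confinement occurs far below $\mu$. Supersymmetry is broken at a still lower scale, by real and flavor-universal soft terms.*

In particular, the preon kinetic terms may depend on $y$ and $s_a$ in any way.

### 3.2 Effective superpotential

A triangular shift of $N_1$ and $N_2$, with unit Jacobian, turns $W_N$ into two real mass terms. Integrating out these fields leaves the theory of Section 2 with real $\Lambda^7$, and with the substitutions

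$$N_1=\frac{y-s_u}{\mu_1}N_0,\qquad N_2=\frac{(y-s_u)(y-s_c)}{\mu_1\mu_2}N_0 . \tag{3.6}$$

Now $W_d+W_m$ is linear in the mesons $M_k$. Regard their coefficients as sources with $R=4/3$, and the coefficients in $W_y$ as sources with $R=2$. By (A) the effective superpotential is regular in the mesons and the sources. The only terms with $R=2$ are then cubic in mesons, bilinear in a meson and its source, or linear in the sources of $W_y$. Preon number forbids $\Lambda$ in the last two types, so they keep their classical values. Therefore

$$W_{\rm eff}=W_{\rm dyn}+W_y+W_d+W_m . \tag{3.7}$$

### 3.3 The y condensate

We study vacua with distinct $x_a$ and vanishing SM-charged fields. Only $W_y$ needs to be made stationary.

The $X_j$ equations say that the $s_a$ are a permutation of the $x_a$. We label the eigenvalues so that $x_a=s_a$. The $s_a$ equations read $\sum_jjX_js_a^{j-1}=0$, and give $X_j=0$. The $x_a$ equations are then

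$$x_a^n=\mu^n . \tag{3.8}$$

Any three distinct vertices of a regular $n$-gon thus define a supersymmetric vacuum. In the variables $x_a$, $X_j$ and ${\rm tr}\,y^j-\sum_as_a^j$, the Hessian of $W_y$ is nonsingular. Each such vacuum is therefore isolated, and all the neutral fields are massive.

## 4 Flavor-mixing matrix from subquark dynamics

Write $Q_a,U_a,H_a,\dots$ for the components of $\phi_a$, and $Q^{(k)}=\sum_ax_a^kQ_a$, etc., for those of $M_k$.

The term $W_m$ makes all $G$ and $E$ heavy, together with $H^{(0)}$ and $H^{(1)}$. We take $h_2$ small, since it supplies the ordinary Higgsino mass. The light doublet is then $H_u\equiv H^{(2)}$. By (2.4), the conditions $H^{(0)}=H^{(1)}=0$ mean $H_a=H_u/p'(x_a)$. Equations (2.3) and (3.3) give

$$W_{\rm light}=\frac{H_u}{\Lambda^7}\sum_ap'(x_a)\,Q_aU_a+H_d\sum_{a,k}c_kf_k(x_a)\,Q_aD_k+\frac{h_2}{\mu_1\mu_2}H_uH_d . \tag{4.1}$$

### 4.1 Kinetic terms

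The kinetic terms of the bound states cannot be calculated, but their flavor structure can. Below $\mu$, consider for each $a$ the transformation

$$(C_a,F_a,\bar N_{k,a})\to i\,(C_a,F_a,\bar N_{k,a}),\qquad N_{k,a}\to-iN_{k,a},\qquad \bar E_a\to-\bar E_a . \tag{4.2}$$

Its determinant on the ten doublets of $SU(2)_a$ is $i^7(-i)^3=1$, so it has no hypercolor anomaly. It preserves $W_N$ and $W_m$. It also preserves the quadratic preon kinetic terms, which are diagonal in $a$ by $SU(2)^3$ gauge invariance.

Under (4.2), $Q_a$ and $U_a$ change sign while the other generations do not. Their kinetic terms are therefore diagonal in $a$. This holds nonperturbatively in hypercolor, and to all orders in the SM gauge couplings and the up-type Yukawa couplings. The kinetic terms of the $D_k$ are diagonal by assumption (3).

Two effects violate these symmetries:

- Operators with four or more preons, including heavy vector exchange, give corrections of order $\hat\Lambda^2/\mu^2$. Here $\hat\Lambda$ is the largest physical confinement scale, which can be taken as far below $\mu$ as we wish.
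- The coupling $W_d$ gives corrections of order $y_b^2$, where $y_b$ is the bottom Yukawa coupling. For $\langle H_u\rangle/\langle H_d\rangle\approx2$ one has $y_b^2\lesssim10^{-3}$, before any loop suppression.

We neglect both in Sections 4 and 5.

If $1/c_0$ lies below $\mu$, we understand $W_d$ as the result of integrating out vector-like quark doublets $\Phi_k,\bar\Phi_k$ from $\sum_k\{m_\Phi\bar\Phi_k[c_k(Cf_kF)-\Phi_k]+\Phi_kD_kH_d\}$, with $m_\Phi$ real. Mixing with $\Phi_k$ is again a correction of order $y_b^2$.

### 4.2 Mass matrices

By (4.1), the up-type mass eigenstates are the eigenstates of $y$. Put $Q_a=z_aQ_a^{\rm can}$ with unknown $z_a>0$. Absorb $\langle H_d\rangle$ and the normalization of $D_k$ into real nonzero numbers $\hat c_k$. The down-type mass matrix is $\mathcal M_{ak}=z_af_k(x_a)\hat c_k$, or, with rows $u,c,t$,

$$\mathcal M=\begin{pmatrix}z_u&&\\&z_c&\\&&z_t\end{pmatrix}\begin{pmatrix}1&x_u-x_t&(x_u-x_t)(x_u-x_c)\\1&x_c-x_t&0\\1&0&0\end{pmatrix}\begin{pmatrix}\hat c_0&&\\&\hat c_1&\\&&\hat c_2\end{pmatrix}. \tag{4.3}$$

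Confinement and renormalization affect only the two diagonal factors, so this form holds at every lower scale.

The down component of $Q_a^{\rm can}$ is $\sum_iV_{ai}d_i$, where $V$ is the unitary CKM matrix. Hence

$$K_{ab}\equiv(\mathcal M\mathcal M^\dagger)_{ab}=\sum_{i=d,s,b}m_i^2\,V_{ai}^*V_{bi}. \tag{4.4}$$

### 4.3 Estimate of the hierarchy

This subsection is a dimensional estimate. It shows that the labels $u,c,t$ have the right mass ordering, and it is not otherwise used below.

For canonical preons, (3.6) gives the light field $N_{0,a}$ the kinetic coefficient

$$Z_a=1+\frac{|x_a-x_u|^2}{\mu_1^2}+\frac{|x_a-x_u|^2|x_a-x_c|^2}{\mu_1^2\mu_2^2}. \tag{4.5}$$

Thus $Z_u\ll Z_c\ll Z_t$ whenever $\mu_{1,2}\ll\mu$. Up to logarithms, the physical scales obey $\hat\Lambda_a^3\sim|\Lambda_a|^3Z_a^{1/2}$, and both $Q_a$ and $U_a$ are normalized by $\hat\Lambda_a$. Therefore

$$|V_{ab}|\sim\hat\Lambda_a/\hat\Lambda_t,\qquad m_a\propto|p'(x_a)|\,\hat\Lambda_a^2\qquad(a=u,c,t). \tag{4.6}$$

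In the vacuum of Section 5.3, the observed $|V_{cb}|$ and $|V_{us}|$ correspond to $\mu_1\sim10^{-2}\mu$ and $\mu_2\sim5\times10^{-5}\mu$. Then $m_c/m_t\sim2\times10^{-3}$ and $m_u/m_t\sim3\times10^{-5}$, within a factor of five of the data. A $y$-dependent kinetic term for $C$ can absorb the difference. The top Yukawa coupling comes from the strong dynamics and is unsuppressed, as in Ref. [6].

## 5 CP violation from the y condensate

### 5.1 Historical summary

The apex of the unitarity triangle is

$$\varrho\equiv\bar\rho+i\bar\eta=-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}. \tag{5.1}$$

Antusch et al. obtained one angle, $\alpha\simeq\pi/2$, from vacuum values with quantized phases, and combined this with $\bar\theta=0$ [13]. The pattern $(\pi/2,\pi/8,3\pi/8)$ is studied in Refs. [9,10,14].

Triangular mass matrices are also known [15]. Equation (4.3), together with a diagonal up sector, is a nine-link texture in the sense of Ref. [10]. That work shows that in most such textures a ratio of Yukawa entries approximates a ratio of sides of the triangle. It also calculates the deviations when the ratio is imposed.

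We claim neither the pattern nor the texture as new. What follows shows that the present model determines the ratio, in phase and in modulus.

### 5.2 The unitarity triangle from subquark dynamics

Define three mass-weighted sides,

$$\sigma_a=(K^{-1})_{ua}K_{at}=\sum_{i,j}\frac{m_j^2}{m_i^2}\,V_{ui}^*V_{ai}V_{aj}^*V_{tj},\qquad a=u,c,t. \tag{5.2}$$

They close into a triangle, since $\sum_a\sigma_a=\delta_{ut}=0$. A rephasing of the quarks multiplies them by a common phase, so their ratios are observables. Our central result is:

> *For all values of $z_a$ and $\hat c_k$, this triangle is similar to the triangle of $y$ eigenvalues:*
> $$\sigma_u:\sigma_c:\sigma_t=(x_c-x_t):(x_t-x_u):(x_u-x_c). \tag{5.3}$$

To prove it, note first that the $t$ row of (4.3) has a single nonzero entry. Thus $K_{at}=z_az_t\hat c_0^2$.

Next, $f_k$ is monic of degree $k$, so (2.4) gives $\sum_af_k(x_a)/p'(x_a)=\delta_{k2}$. This determines the last row of the inverse matrix:

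$$(\mathcal M^{-1})_{2a}=\frac1{\hat c_2\,z_a\,p'(x_a)}. \tag{5.4}$$

Finally, the last column of $\mathcal M$ has only a $u$ entry, so $(\mathcal M^{-1})_{ku}=0$ for $k=0,1$. Hence $(K^{-1})_{ua}=(\mathcal M^{-1})_{2u}^*(\mathcal M^{-1})_{2a}$, and

$$\sigma_a=\frac{\hat c_0^2\,z_t}{\hat c_2^2\,z_u\,p'(x_u)^*}\cdot\frac1{p'(x_a)}. \tag{5.5}$$

Every unknown quantity sits in the first factor, which does not depend on $a$. Multiplying $1/p'(x_a)$ by $(x_u-x_t)(x_u-x_c)(x_c-x_t)$ gives (5.3).

It follows that every vacuum of Section 3.3 violates CP. If $V$ could be made real by rephasing, the $\sigma_a$ would be parallel. But three distinct points on a circle are never collinear.

Let us now pass to the usual triangle. Put

$$\zeta=\frac{x_c-x_t}{x_u-x_t},\qquad r=\frac{m_d^2}{m_s^2},\qquad r'=\frac{m_s^2}{m_b^2}. \tag{5.6}$$

Factoring the term $i=d$, $j=b$ out of (5.2) gives $\sigma_a\propto V_{ad}V_{ab}^*(1+A_a)(1+B_a)$, where

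$$A_a=r\,\frac{V_{us}^*V_{as}+r'V_{ub}^*V_{ab}}{V_{ud}^*V_{ad}},\qquad B_a=r'\,\frac{V_{as}^*V_{ts}+rV_{ad}^*V_{td}}{V_{ab}^*V_{tb}}. \tag{5.7}$$

Since $-\sigma_u/\sigma_c=\zeta$, Eq. (5.3) is equivalent to

$$\varrho=\zeta\,\frac{(1+A_c)(1+B_c)}{(1+A_u)(1+B_u)}. \tag{5.8}$$

Orthogonality of the rows of $V$, together with $V_{td}V_{tb}^*=-(1-\varrho)V_{cd}V_{cb}^*$, gives

$$B_c-B_u=r'(1-r)\,\frac{1-\varrho}{|V_{tb}|^2}\Big(|V_{cd}|^2+\frac{|V_{ud}|^2}{\varrho}\Big). \tag{5.9}$$

Likewise, with $\lambda=|V_{us}|$, one has $A_c=-r$ and $A_u=r\lambda^2/(1-\lambda^2)$. The largest omitted term is $r|V_{ub}V_{cb}/V_{ud}V_{cd}|\approx2\times10^{-6}$. To first order in $r$ and $r'$ we obtain

$$\bar\rho+i\bar\eta=\zeta-\frac{r\,\zeta}{1-\lambda^2}+r'(1-\zeta)(1-\lambda^2+\lambda^2\zeta). \tag{5.10}$$

For the observed masses and mixings, the error of this expansion is of order $10^{-5}$. Equation (5.10) contains only the eigenvalues of $y$ and measured CP-conserving quantities.

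### 5.3 The octagonal vacuum and experiment

The map $x\mapsto(x-x_t)/(x_u-x_t)$ sends $x_t,x_u,x_c$ to $0,1,\zeta$. The angles at $x_c,x_u,x_t$ therefore correspond to $\alpha,\beta,\gamma$. By (3.8) and the inscribed angle theorem,

$$(\alpha,\beta,\gamma)=\pm\frac\pi n(n_1,n_2,n_3),\qquad n_i\ge1,\quad n_1+n_2+n_3=n, \tag{5.11}$$

up to the small terms in (5.10). The $n_i$ count the polygon edges on the three arcs, and the sign distinguishes CP-conjugate vacua.

The measured $\beta$ selects $n=8$ among all $n\le14$. For $n\le7$ one has $\pi/n\ge25.7^\circ$. For $9\le n\le14$ one has $\pi/n\le20^\circ$ and $2\pi/n\ge25.7^\circ$.

For $n=8$ there are 21 triangles up to CP, and $\gamma$ must also be a multiple of $22.5^\circ$. The data agree with this and select

$$(x_t,x_c,x_u)=\mu\,(1,\,e^{-i\pi/4},\,-1),\qquad \zeta=\tfrac12(1-e^{-i\pi/4})=0.14645+0.35355\,i. \tag{5.12}$$

Here $x_t$ and $x_u$ are antipodal, which is why $\alpha$ is a right angle. The neighboring vertices $x_t$ and $x_c$ give $\beta=\pi/8$.

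We use $m_d/m_s=0.0497$ and $m_s/m_b=0.01854$ [9], and $\lambda=0.22517$ [1]. The two corrections in (5.10) are $-(3.8+9.2i)\times10^{-4}$ and $(2.8-1.1i)\times10^{-4}$. Thus

$$\bar\rho=0.1463,\qquad\bar\eta=0.3525. \tag{5.13}$$

The effects neglected in Section 4.1 are expected to move the angles by about $0.1^\circ$ or less.

With the further input $|V_{cb}|=0.04189^{+0.00081}_{-0.00069}$ [1], the rest of $V$ follows from unitarity. In particular,

$$|V_{ub}|=|\varrho|\frac{|V_{cd}V_{cb}|}{|V_{ud}|},\qquad|V_{td}|=|1-\varrho|\frac{|V_{cd}V_{cb}|}{|V_{tb}|},\qquad J_{CP}=\bar\eta\,|V_{cd}V_{cb}|^2 . \tag{5.14}$$

| Quantity | Ref. [2] | This model | Data |
|---|---|---|---|
| $\beta$ | $21.5^\circ$ (fitted $\delta$) | $22.4^\circ$ | $(22.6\pm0.5)^\circ$ |
| $\gamma$ | – | $67.5^\circ$ | $(66.4^{+2.7}_{-2.8})^\circ$ |
| $\alpha=\pi-\beta-\gamma$ | – | $90.1^\circ$ | $(91.0\pm2.8)^\circ$ |
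| $B_s\to J/\psi\phi$ phase $2\beta_s$ | $43^\circ$ | $2.14^\circ$ | $(2.3\pm0.9)^\circ$ |
| $10^3\lvert V_{ub}\rvert$ | 3.54 | $3.69\pm0.07$ | $3.76^{+0.09}_{-0.08}$ |
| $10^3\lvert V_{td}\rvert$ | 1.92 | $8.71\pm0.16$ | $8.63^{+0.19}_{-0.17}$ |
| $10^3\lvert V_{ts}\rvert$ | 30.6 | $41.1\pm0.7$ | $41.2^{+0.8}_{-0.7}$ |
| $10^5J_{CP}$ | – | $3.13\pm0.11$ | $3.16^{+0.13}_{-0.11}$ |

The data are those of Ref. [1] as quoted in Refs. [10,14], except for $\beta_s$, which is quoted in Ref. [9]. The last four data entries are global-fit values and are correlated with the input $|V_{cb}|$, which also gives our errors. The more restrictive global-fit value $\gamma=(65.7\pm1.3)^\circ$ used in Ref. [9] lies $1.4\sigma$ below ours.

Subquark exchange also produces four-quark operators, suppressed by at least $\hat\Lambda_u^{-2}$. None of our results fixes the overall scale, and we take it high enough to make these negligible. Neutral-meson mixing and decay asymmetries are then governed by $V$.

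## 6 Strong CP phase

A complex condensate would normally generate $\bar\theta$ of order one. The usual remedy is a real quark mass determinant [16,17], protected by supersymmetry [18]; see Ref. [19] for a version with composite fields. In our model real determinants alone would not suffice. The scales $\Lambda_a^3$ are complex, and the confinement of colored preons can itself shift the color vacuum angle. We treat both contributions in the basis $M_k$, which is regular everywhere by (A). The approximations of Section 4.1 are not needed.

Consider first the holomorphic color coupling of the confined theory. Its field-dependent part has $R=0$. It therefore cannot depend on the mesons or on the sources of Section 3.2, all of which have $R>0$. Only $e_1,e_2,e_3$ and $\Lambda^7$ remain.

Now assign charge 1 to $y$ and $-2/3$ to $P$. This $U(1)$ has no hypercolor anomaly, since $2\cdot1+6\cdot\frac12\cdot(-\frac23)=0$. The preons contain six color triplets, and each $M_k$ contains four triplets or antitriplets. The color anomalies before and after confinement are thus equal:

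$$6\Big(-\frac23\Big)=-4,\qquad 4\sum_{k=0}^2\Big(k-\frac43\Big)=-4 . \tag{6.1}$$

The threshold correction must therefore be invariant under this $U(1)$. It is regular at the origin and every $e_k$ has positive charge, so it is independent of the $e_k$. By CP invariance, the vacuum angle in this basis is $0$ or $\pi$ for every value of the condensate.

Consider next the masses. Let $\Delta=\det(x_a^k)$ be the Vandermonde determinant, so that $\prod_ap'(x_a)=-\Delta^2$. Changing from $Q_a,U_a$ to $Q^{(k)},U^{(k)}$ divides the up-type determinant in (4.1) by $\Delta^2$. The down-type and $G$ mass matrices are triangular in the new basis, by (3.3) and (3.6). Hence

$$\det m_U=-\frac{\langle H_u\rangle^3}{\Lambda^{21}},\qquad\det m_D=c_0c_1c_2\langle H_d\rangle^3,\qquad\det m_G=\frac{g_0g_1g_2}{\mu_1^2\mu_2}. \tag{6.2}$$

The condensate has dropped out of all three. The optional doublets $\Phi_k$ add only a power of the real mass $m_\Phi$.

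Canonical normalization can be carried out with positive Hermitian matrices, so it adds no phase for any Kähler potential [18]. The coefficient of $H_uH_d$ in (4.1) is real. With real soft terms, $\langle H_uH_d\rangle$ and the gluino mass are then real as well.

Thus $\bar\theta$ is $0$ or $\pi$. Reversing the sign of $c_0$ exchanges these values without changing $K$. For one sign,

$$\bar\theta=0. \tag{6.3}$$

This holds nonperturbatively in hypercolor and to all orders in the supersymmetric couplings.

The $SU(2)^3$ description gives an independent check. The preon number of factor $a$ has color anomaly 2 before confinement and 8 after it. Since $\Lambda_a^3$ has charge 6, confinement multiplies the color instanton factor by $\prod_a\Lambda_a^3=\Lambda^{21}/\Delta^4$. In the basis $\phi_a$, the three determinants are proportional to $\Delta^2$, $\Delta$ and $\Delta$. The phase of $\Delta$ cancels, as it should.

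Below the superpartner masses, $\bar\theta$ receives radiative corrections. As in Ref. [18], keeping them small requires highly universal soft terms, such as those of low-scale gauge mediation.

## 7 Conclusions

The model rests on three hypotheses.

**(1)** *CP and supersymmetry are symmetries of an $Sp(6)$ preon theory.*

Comment: The identity $p(y)=0$ then gives exactly three generations, as was already known [5,7].

**(2)** *The superpotential is (3.2)–(3.5).*

Comment: This form is radiatively stable, but it is not enforced by symmetry. Planck-suppressed operators and supergravity effects, which could regenerate $\bar\theta$, are not controlled here.

**(3)** *The kinetic terms respect the phase symmetries of the elementary charged fields, the scales are well separated, and the soft terms are real and universal.*

Comment: No knowledge of the bound-state wave functions is required.

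From these we have derived that the unitarity triangle has the shape of the $y$ condensate, Eqs. (5.3) and (5.10). All three of its angles are quantized, Eq. (5.11), and the same condensate leaves $\bar\theta=0$. No continuous parameter is adjusted to a CP-violating observable. This is the advance over the fitted phases of Refs. [2,8] and the imposed ratios of Refs. [9,10].

The quark masses, $|V_{us}|$ and $|V_{cb}|$ remain inputs. The value $n=8$ and the vacuum (5.12) were chosen with the data in hand, so the present agreement is a consistency check. We have not addressed the cosmological selection of this vacuum or the lepton masses.

The model can nevertheless be tested sharply, because the neighboring octagonal vacua differ by $22.5^\circ$. A measurement establishing that $\gamma$ differs from $67.5^\circ$, or $\beta$ from $22.4^\circ$, by half a degree would exclude the $n=8$ model in the regime studied here.
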